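\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dfn}[1]{{\bf #1}}
\newcommand{\ff}[2]{#1(\!\langle #2\rangle\!)}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Hilbert's tenth problem and Tarski's problem]{Hilbert's tenth problem and Tarski's problem for noncommutative rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative rational function, free skew field, Hilbert's tenth problem, elementary equivalence, Diophantine set}
\subjclass[2020]{Primary 16K40, 03C60; Secondary 03B25, 03D35, 11U05}

\begin{document}

\begin{abstract}
We settle Hilbert's tenth problem and Tarski's problem for free skew fields on at least two letters, over an arbitrary ground field. No algorithm decides whether a system of polynomial equations has a solution in noncommutative rational functions. Two such skew fields of finite rank satisfy the same first-order sentences exactly when their ranks agree and their ground fields have the same weak second-order theory. Over $\Q$ more is true: given one spare letter, every listable set of noncommutative rational functions is Diophantine.
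\end{abstract}
\maketitle

\section{Introduction}

We study what polynomial equations and first-order sentences can say about noncommutative rational functions. Hilbert's tenth problem for an algebraic structure asks whether solvability of equations in it is decidable. Tarski's problem for a family of free objects asks whether first-order sentences can tell different ranks apart, and whether their truth is decidable. For nonabelian free groups, equations are decidable \cite{Mak} and all ranks have the same theory \cite{KM06, Sela}. For free algebras and for group algebras of free groups both answers are reversed \cite{KMeq, KMtarski, KMgroup}. To our knowledge, the rank question has been open for free skew fields over every ground field. The decision problems have been open for ground fields such as $\mathbb{C}$, where they are not answered by known results on the commutative field $k(t)$.

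Let $k$ be a field and $X$ a set of noncommuting letters. A \dfn{rational expression} is formed from letters and scalars by sums, products and inverses. The \dfn{free skew field} $\ff{k}{X}$, of \dfn{rank} $|X|$, is the universal skew field of fractions of the free algebra $k\langle X\rangle$. Its elements are the \dfn{noncommutative rational functions}. For instance, the expressions
$$x(1-yx)^{-1}\quad\text{and}\quad(1-xy)^{-1}x$$
have the same value in $\ff{k}{x,y}$, while $(x-x)^{-1}$ has no value. We use three classical descriptions.
\begin{enumerate}
\item[(C)] $\ff{k}{X}$ is the universal localization of $k\langle X\rangle$ at the square matrices which become invertible over $\ff{k}{X}$ (Cohn \cite[Chapter 7]{Cohn06}).
\item[(A)] Let $k$ be infinite. An expression has a value in $\ff{k}{X}$ if and only if it has a value at some tuple of square matrices over $k$. Two such expressions agree in $\ff{k}{X}$ if and only if they agree at all matrix tuples where both have values (Amitsur \cite{Ami}; see also \cite{KVV}).
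\item[(L)] Let $\Gamma$ be the free group on $X$, with any bi-invariant total order. Then $\ff{k}{X}$ is the skew subfield generated by $k\Gamma$ in the Malcev--Neumann series field $k((\Gamma))$ (Lewin \cite{Lew}).
\end{enumerate}
By (L), a subgroup $H\leq\Gamma$ generates over $k$ the free skew field on any free basis of $H$, and the elements of that skew field are series supported in $H$.

Put $F=\ff{k}{X}$. A subset of $F^n$ is \dfn{Diophantine} if it is a projection of the solution set of a finite system of equations, each a noncommutative polynomial with integer coefficients in the letters and the unknowns. For instance, the elements which do not commute with $x$ form the Diophantine set
$$\{r \mid \exists u\ \ (xr-rx)u=1\}.$$
Diophantine sets are closed under finite intersections and, since $F$ is a domain, under finite unions.

Two rings are \dfn{elementarily equivalent} if they satisfy the same first-order sentences in the language $+,\cdot,0,1$. In \dfn{weak second-order logic} one may also quantify over finite relations of each arity. The closest earlier result concerns noncommutative polynomials.

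\begin{theorem}[Kharlampovich, Myasnikov \cite{KMeq, KMtarski}]\label{KM}
Let $k,l$ be fields and let $X,Y$ be finite sets with at least two elements. Solvability of finite systems of equations in $k\langle X\rangle$ is undecidable. The rings $k\langle X\rangle$ and $l\langle Y\rangle$ are elementarily equivalent if and only if $|X|=|Y|$ and $k,l$ have the same weak second-order theory.
\end{theorem}

The proof of Theorem \ref{KM} rests on divisibility and on Bergman's centralizer theorem \cite{Ber}. In a skew field divisibility is trivial, and Derksen and Vol\v{c}i\v{c} \cite{DV} have shown that the rational analogue of Bergman's theorem is false.

Two steps below describe an expression by new variables, the device by which Pascoe \cite{Pas} passed from polynomial to rational Positivstellens\"atze. Each inverse $g^{-1}$ in an expression is replaced by a new variable $u$ subject to $gu=1$, so that a rational statement becomes a polynomial one. The number of new variables grows with the expression, so the device does not by itself produce a single formula. Our point is that in a free skew field the whole list of new variables can be packed into a fixed number of unknowns, by means of Sylvester equations $au-ub=c$.

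\section{The rational Diophantine problem}

From now on $F=\ff{k}{X}$, and $x,y$ are two distinct letters of $X$.

\begin{theorem}\label{H10}
For every field $k$, there is no algorithm which decides whether a finite system of polynomial equations with coefficients in $\Z\langle x,y\rangle$ has a solution in $F$.
\end{theorem}

We first produce an unlimited supply of letters inside $F$. Let $\sigma(r)=xrx^{-1}$, let $y_i=\sigma^i(y)$, and put
$$\mathcal{A}=\{\sigma^i(x')\mid x'\in X\setminus\{x\},\ i\in\Z\}.$$
This is a free basis of a normal subgroup of $\Gamma$. For $S\subseteq\mathcal{A}$, let $G_S$ be the skew subfield generated by $k$ and $S$, and write $G=G_{\mathcal{A}}$. By (L), $G_S$ is the free skew field on $S$. The powers of $x$ lie in different cosets of that normal subgroup, so they are left linearly independent over $G$. Hence $F$ is the skew field of fractions of the Ore domain $G[x;\sigma]$, and it embeds in the skew Laurent series field $G((x;\sigma))$. We write
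$$u=\sum_i u^{(i)}x^i,\qquad u^{(i)}\in G.$$

A \dfn{substitution} is a $k$-algebra homomorphism $\theta:G_S\to G_{S'}$, where $S,S'\subset\mathcal{A}$ are finite. By (L), we get one by sending $S$ bijectively to a free basis of a subgroup of the group generated by $S'$. For $u=(u_a)\in F^S$ define
$$\Delta_\theta(u)=\sum_{a\in S}\big(au_a-u_a\theta(a)\big).$$
Comparing coefficients of $x^i$ gives
\begin{equation}\label{coef}
\Delta_\theta(u)^{(i)}=\Delta_{\sigma^i\theta}(u^{(i)}).
\end{equation}
In particular, an element of $G$ which lies in $\ran\Delta_\theta=\Delta_\theta(F^S)$ already lies in $\Delta_\theta(G^S)$.

The next lemma says that $|S|$ unknowns can absorb all the steps of an expression, however long it is.

\begin{lemma}\label{pack}
If $r\in G_S$ and $z\in F$, then $rz-z\theta(r)\in\ran\Delta_\theta$.
\end{lemma}

\begin{proof}
Write $[r,z]=rz-z\theta(r)$. The elements $r$ for which the claim holds for all $z$ form a $k$-subspace containing $1$ and $S$. It is closed under products and inverses, because
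$$[rs,z]=[r,sz]+[s,z\theta(r)],\qquad [r^{-1},z]=-[r,r^{-1}z\theta(r)^{-1}].$$
So it is all of $G_S$.
\end{proof}

To recover information from $\Delta_\theta$ we use universal derivations, as in \cite{BD} and \cite[Section 5.8]{Cohn95}. Make $G\otimes_kG$ a bimodule by $f(p\otimes q)g=fp\otimes qg$. For each $e\in\mathcal{A}$ there is a $k$-derivation $\partial_e:G\to G\otimes_kG$ with $\partial_ee=1\otimes1$ which kills the other elements of $\mathcal{A}$. Indeed, (C) extends the corresponding homomorphism from $k\langle\mathcal{A}\rangle$ into the square-zero extension $G\oplus(G\otimes_kG)$. The Leibniz rule shows that $\partial_eG_S\subseteq G_S\otimes_kG_S$, and that $\partial_eG_S=0$ when $e\notin S$. In fact,
\begin{equation}\label{kernel}
G_S=\{r\in G\mid \partial_er=0\text{ for all }e\notin S\}.
\end{equation}
To see this, consider the derivation $\delta(r)=r\otimes1-1\otimes r$ with values in $G\otimes_{G_S}G$, and put $\phi_e(p\otimes q)=p\delta(e)q$. The derivations $\delta$ and $\sum_{e\notin S}\phi_e\partial_e$ agree on $\mathcal{A}$, so they are equal. If $r$ belongs to the right side of \eqref{kernel}, then $r\otimes1=1\otimes r$. Thus $1$ and $r$ are right linearly dependent over $G_S$, and $r\in G_S$.

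Given a substitution $\theta:G_S\to G_{S'}$, form the $G$-bimodule $B_\theta=G\otimes_{G_S}G$, where $G_S$ acts on the first factor through $\theta$. Its element $\xi=1\otimes1$ is nonzero, so $u\xi=0$ only for $u=0$. Also $\theta(r)\xi=\xi r$ for $r\in G_S$. The $k$-linear map
$$\pi:G\otimes_kG\to B_\theta,\qquad \pi(p\otimes q)=q\xi p,$$
therefore kills $a\omega-\omega\theta(a)$ for all $a\in S$ and $\omega\in G\otimes_kG$. Now let $u\in G^S$ and $e\notin S'$. Since $\partial_e\theta(a)=0$, the Leibniz rule gives
\begin{equation}\label{key}
\pi\partial_e\Delta_\theta(u)=
\begin{cases}
u_e\xi&\text{if }e\in S,\\
0&\text{if }e\notin S.
\end{cases}
\end{equation}

\begin{lemma}\label{dio}
Let $S,S'\subset\mathcal{A}$ be finite.
\begin{enumerate}
\item Let $\iota$ be the identity of $G_S$, and let $m_1,m_2\in\mathcal{A}\setminus S$ be distinct. An element $r\in F$ lies in $G_S$ if and only if
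$$rm_j-m_jr\in\ran\Delta_\iota\quad\text{for }j=1,2.$$
\item Let $\theta:G_S\to G_{S'}$ be a substitution, and let $e\in\mathcal{A}\setminus(S\cup S')$. For $r\in G_S$ and $r'\in G_{S'}$, we have $r'=\theta(r)$ if and only if
$$re-er'\in\ran\Delta_\theta.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions are necessary by Lemma \ref{pack}. We prove that they are sufficient.

(1) Let $m$ be $m_1$ or $m_2$. With $u_m=r$, the condition reads
\begin{equation}\label{cyc}
\sum_{a\in S\cup\{m\}}(au_a-u_aa)=0.
\end{equation}
Fix $i\neq0$ and let $T=\{a\mid u_a^{(i)}\neq0\}$. Suppose $T$ is nonempty. It is finite, and $\sigma^i$ has no finite orbits on $\mathcal{A}$, so there is $e\in T\setminus\sigma^i(T)$. Take the coefficient of $x^i$ in \eqref{cyc} and apply \eqref{key} to the substitution $\sigma^i:G_T\to G_{\sigma^i(T)}$. This gives $u_e^{(i)}=0$, a contradiction. Hence all the $u_a$, including $r$, lie in $G$.

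Let $e\notin S\cup\{m\}$. Applying $\partial_e$ to \eqref{cyc} gives
$$\sum_{a\in S\cup\{m\}}\big(a\,\partial_eu_a-(\partial_eu_a)a\big)=0.$$
The linear map $\Lambda(p\otimes q)=q\,\partial_mp$ satisfies
$$\Lambda(ap\otimes q-p\otimes qa)=q(\partial_ma)p,$$
which is $0$ for $a\in S$ and $q\otimes p$ for $a=m$. Applying $\Lambda$ to the last sum shows that the flip of $\partial_er$ vanishes, so $\partial_er=0$. Using both choices of $m$, we get $\partial_er=0$ for every $e\notin S$. By \eqref{kernel}, $r\in G_S$.

(2) Put $s=\theta(r)-r'\in G_{S'}$. By the hypothesis and Lemma \ref{pack}, $es=\Delta_\theta(u)$ for some $u$, which we may take in $G^S$. Since $\partial_e(es)=1\otimes s$, formula \eqref{key} gives $s\xi=0$. So $s=0$.
\end{proof}

After replacing $x^{-1}$ by a new unknown, the conditions in Lemma \ref{dio} become polynomial equations. Thus $G_S$ is Diophantine for finite $S$, and so is the graph of every substitution. The equations for the graph involve $\theta$ only through the elements $\theta(a)$, which may themselves be unknowns.

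\begin{proof}[Proof of Theorem \ref{H10}]
Use Lemma \ref{dio} with $S=S'=\{y\}$, $m_1=e=y_1$ and $m_2=y_2$. Then $k(y)$ is Diophantine. Moreover, one system expresses $h=f(g)$ for all $f,h\in k(y)$ and all $g\in k(y)\setminus k$. Hence
$$P=\{f\in k(y)\mid f\neq0,\ f(y^2)=f^2,\ f(y^3)=f^3\}$$
is Diophantine.

We claim that $P=\{y^n\mid n\in\Z\}$. The powers of $y$ clearly lie in $P$. Conversely, expand $f\in P$ as a Laurent series. Its lowest coefficient $c$ satisfies $c^2=c$, so $c=1$. Suppose $f=y^n(1+\alpha y^j+\cdots)$ with $j\geq1$ and $\alpha\neq0$. Choose $p\in\{2,3\}$ nonzero in $k$. The coefficient of $y^{pn+j}$ is $p\alpha$ in $f^p$ and $0$ in $f(y^p)$, a contradiction.

Identify $n\in\Z$ with $y^n\in P$. Addition of integers becomes multiplication in $F$. The integer product of $f,g\in P$ is the element $h\in P$ such that either $g=h=1$, or $g\neq1$ and $h=f(g)$. Both operations are Diophantine, and only the letters $x,y$ occur as coefficients. So any polynomial equation over $\Z$ can be effectively converted into a system over $F$ which is solvable exactly when the equation is. By Matiyasevich's theorem \cite{Mat}, no algorithm decides this.
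\end{proof}

Since $k(y)$ is the centralizer of $y$, some cases of Theorem \ref{H10} follow from commutative results, such as those of Denef \cite{Den} for formally real $k$ and of Pheidas \cite{Phe} for finite $k$ of odd characteristic. We know of no such result for $k(t)$ with $k$ algebraically closed, although Kim and Roush \cite{KR} treated $\mathbb{C}(t_1,t_2)$. The proof above uses the same equations for every $k$.

\section{The rational Tarski problem}

By (L), all free skew fields over $k$ of finite rank at least two embed in one another. So they satisfy the same existential sentences, and the rank cannot be seen by equations with integer coefficients. It can be seen with more quantifiers.

\begin{theorem}\label{Tarski}
Let $k,l$ be fields and let $X,Y$ be sets with at least two elements. Then $\ff{k}{X}$ and $\ff{l}{Y}$ are elementarily equivalent if and only if
\begin{enumerate}
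\item $|X|=|Y|$ or both sets are infinite, and
\item $k$ and $l$ have the same weak second-order theory.
\end{enumerate}
The first-order theory of $\ff{k}{X}$ is undecidable.
\end{theorem}

The main step is to store an arbitrary finite list of elements of $F$ in two elements. Like G\"odel's $\beta$-function, and Rumely's version of it for global fields \cite{Rum}, the construction uses the Chinese remainder theorem. A skew field has no nontrivial ideals, so we use ranges of Sylvester operators as moduli. Let $\beta(z,z',t,r)$ be the formula
$$\exists u\,\exists v\quad z-r=yu-ut\quad\text{and}\quad z'-r=y_1v-v\,\sigma^2(t).$$

\begin{lemma}\label{beta}
For $z,z'\in F$ and $n\geq1$, at most one $r\in F$ satisfies $\beta(z,z',y^n,r)$. For any $r_1,\ldots,r_N\in F$ there are $z,z'\in F$ such that $\beta(z,z',y^n,r_n)$ holds for $n=1,\ldots,N$.
\end{lemma}

\begin{proof}
The difference $s$ of two solutions $r$ has the form
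$$s=y_0u-uy_0^n=y_1v-vy_2^n$$
with $u,v\in F$. Taking coefficients of $x^i$,
$$s^{(i)}=y_0u^{(i)}-u^{(i)}y_i^n=y_1v^{(i)}-v^{(i)}y_{i+2}^n.$$
The elements $y_i^n,y_{i+2}^n$ freely generate a subgroup. So there is a substitution $\theta:G_{\{y_0,y_1\}}\to G_{\{y_i,y_{i+2}\}}$ with $\theta(y_0)=y_i^n$ and $\theta(y_1)=y_{i+2}^n$, and we have $\Delta_\theta(u^{(i)},-v^{(i)})=0$. If $i$ is odd, \eqref{key} with $e=y_0$ gives $u^{(i)}=0$. If $i$ is even, \eqref{key} with $e=y_1$ gives $v^{(i)}=0$. In both cases $s^{(i)}=0$, so $s=0$.

For existence, let $\lambda$ be left multiplication by $y$ and let $\rho_n$ be right multiplication by $y^n$. These operators commute, and $\rho_n-\rho_m$ is invertible for $m\neq n$. Put
$$z=\sum_{n=1}^N\Big(\prod_{m\neq n}(\lambda-\rho_m)(\rho_n-\rho_m)^{-1}\Big)r_n,$$
where $m$ also runs from $1$ to $N$. In the commutative ring generated by these operators and inverses, the $n$th product is congruent to $1$ modulo $\lambda-\rho_n$, and the other products are congruent to $0$. Hence $z-r_n\in(\lambda-\rho_n)F$. Define $z'$ in the same way, using left multiplication by $y_1$ and right multiplication by $y_2^n$.
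\end{proof}

\begin{lemma}\label{translate}
There is an algorithm which converts each weak second-order formula in the language of rings, without free relation variables, into a first-order formula without parameters that is equivalent to it in every free skew field of rank at least two.
\end{lemma}

\begin{proof}
Fix an arity $d$. The proof of Theorem \ref{H10} defines the ring $\Z$ on the set $P$ using the parameters $x,y$. Its order is then definable by the four-square theorem. For $c=(z_1,z_1',\ldots,z_d,z_d',t)\in F^{2d+1}$ with $t=y^N$, put
$$R(x,y,c)=\bigcup_{1\leq n\leq N}\{r\in F^d\mid\beta(z_j,z_j',y^n,r_j)\text{ for }j=1,\ldots,d\},$$
and put $R(x,y,c)=\emptyset$ if $t\notin P$. Membership in $R(x,y,c)$ is given by one first-order formula, which does not depend on $k$ or $X$. By Lemma \ref{beta}, the sets $R(x,y,c)$ are exactly the finite subsets of $F^d$.

It remains to remove the parameters. For any $a,b\in F$, the same formula defines a family of sets $R(a,b,c)$ indexed by $c$. Call $(a,b)$ \dfn{inductive} if this family contains the empty set and is closed under adjoining one element of $F^d$. This is a first-order condition. The family of an inductive pair contains all finite sets. The pair $(x,y)$ is inductive, and its family contains nothing else. So $R(a,b,c)$ is finite if and only if it belongs to the family of every inductive pair, and this is a first-order condition on $(a,b,c)$ without parameters.

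Now replace each quantifier over finite $d$-ary relations by a quantifier over the tuples $(a,b,c)$ which satisfy this condition, and replace the relation by $R(a,b,c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tarski}]
Suppose the two skew fields are elementarily equivalent. By Lemma \ref{translate} they have the same weak second-order theory. Their centers are $k$ and $l$, by Lemma \ref{dio}(1) with $S=\emptyset$. Restricting quantifiers to the center gives (2).

For (1), we give each subexpression its own variable and impose each inversion as a relation. An element $r$ lies in the skew subfield generated by the center and $a_1,\ldots,a_n$ if and only if $r$ belongs to a finite linearly ordered set in which every element $u$ satisfies one of the following:
\begin{itemize}
\item $u$ is central, or $u$ is one of the $a_j$;
\item $u=g+h$ or $u=gh$ for some earlier elements $g,h$;
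\item $gu=1$ for some earlier element $g$.
\end{itemize}
So generation over the center by $n$ elements is a weak second-order property. A free skew field of infinite rank has this property for no $n$, since finitely many elements involve only finitely many letters.

Suppose $\ff{k}{x_1,\ldots,x_m}$ is generated over $k$ by $a_1,\ldots,a_n$. Write each $a_j$ as an expression in the $x_i$, and each $x_i$ as an expression in the $a_j$. By (L), the skew field embeds in the one over the algebraic closure $\bar k$. By (A), for some $N$ the $a_j$ define a rational map from $M_N(\bar k)^m$ to $M_N(\bar k)^n$ which has a left inverse on a nonempty Zariski open set. Comparing dimensions gives $m\leq n$. Thus a finite rank is the least number of generators over the center, which proves (1).

Conversely, assume (1) and (2). If $X_0\subseteq X$ is infinite, then any element of $\ff{k}{X}$ can be moved into $\ff{k}{X_0}$ by a permutation of the letters which fixes finitely many prescribed elements of $\ff{k}{X_0}$. By the Tarski--Vaught test the inclusion is elementary. So we may assume that $X=Y$ is finite or countable.

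If $k$ is finite, then $k\cong l$ and there is nothing to prove. Otherwise both fields are infinite. An expression is then a finite labelled tree which can be described by finite relations on $k$, the $i$th letter being named by a set of size $i$. A square matrix is a function $I\times I\to k$ with $I\subset k$ finite. The evaluation of an expression at a tuple of matrices, including the partial sums in each matrix product, is again described by finite relations. By (A), the statements that an expression has a value, and that two expressions have the same value, are weak second-order statements about $k$. So each first-order sentence about $\ff{k}{X}$ is equivalent to a weak second-order sentence about $k$ which does not depend on the infinite field $k$. Now (2) gives elementary equivalence.

Finally, the weak second-order theory of an infinite structure interprets true arithmetic, through the cardinalities of finite sets. By Lemma \ref{translate}, the first-order theory of $\ff{k}{X}$ is undecidable.
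\end{proof}

For example, $\ff{\mathbb{C}}{x,y}$ and $\ff{\mathbb{C}}{x,y,z}$ are not elementarily equivalent. Neither are $\ff{\mathbb{C}}{x,y}$ and $\ff{\bar{\Q}}{x,y}$, although $\mathbb{C}$ and $\bar\Q$ are, because the existence of a transcendental number is a weak second-order statement.

Suppose that $k$ is a prime field and $X$ is finite. The word problem in $F$ is decidable \cite{Cohn73, CR}, so $F$ is interpreted in $\Z$ by numbering expressions. By Lemma \ref{translate}, the map sending $y^n$ to the value of the $n$th expression is definable in $F$ from the letters. Hence $F$ and $\Z$ are bi-interpretable. A finitely generated structure in a finite language which is bi-interpretable with $\Z$ is determined among finitely generated structures by one sentence (see \cite{Nies, AKNS}). Adding inversion to the language, we conclude that one sentence characterizes $F$ among all finitely generated skew fields. This is a free counterpart of the theorem of Dittmann and Pop \cite{DP} on finitely generated fields.

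\section{The rational Davis--Putnam--Robinson--Matiyasevich theorem}

The formulas of the last section use universal quantifiers to check the relations among the new variables one at a time. Over $\Z$ such quantifiers can be removed, and every listable set is Diophantine \cite{Mat}. Demeyer \cite{Dem} proved the same for polynomials: every recursively enumerable subset of $\Q[t]^n$ is Diophantine over the ring $\Q[t]$. We extend this to noncommutative rational functions, at the cost of one spare letter.

A set of tuples in $\ff{\Q}{x_1,\ldots,x_d}$ is \dfn{listable} if some algorithm prints a sequence of tuples of expressions whose values make up the set.

\begin{theorem}\label{DPRM}
Let $d\geq1$, $E=\ff{\Q}{x_1,\ldots,x_d}$ and $F=\ff{\Q}{x,x_1,\ldots,x_d}$. A subset of $E^n$ is Diophantine in $F$ if and only if it is listable.
\end{theorem}

We will store the new variables as the coefficients of a polynomial in an extra letter, so we need to recognize such polynomials. In the next two lemmas, $E=G_S$ for any finite $S\subset\mathcal{A}$, and $v,w\in\mathcal{A}\setminus S$ are distinct. We write $E(v)$ for $G_{S\cup\{v\}}$, and similarly $E(w)$ and $E(v,w)$. For subspaces $A,B$ of $F$, we write $AB$ for the span of the products. Let $\theta:k(v)\to k(w)$ send $v$ to $w$, and put $\Delta=\Delta_\theta$, so that $\Delta(U)=vU-Uw$.

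The multiplication maps
\begin{equation}\label{disjoint}
E(v)\otimes_kk(w)\to E(v)k(w),\qquad k(v)\otimes_kE\to k(v)E
\end{equation}
are bijective. Indeed, after clearing a denominator, the terms belonging to different powers of $w$, respectively $v$, have disjoint supports by (L). So there is a well-defined linear map
$$\mu:E(v)k(w)\to E(v),\qquad\mu(qf(w))=f(v)q.$$
It fixes $E(v)$ and kills $\Delta(U)$ for every $U\in E(v)k(w)$.

\begin{lemma}\label{oneside}
Let $z\in E(v)$ and $\tilde z\in E(w)$. Then $z-\tilde z\in\ran\Delta$ if and only if $\tilde z\in Ek(w)$ and $z=\mu(\tilde z)$. Consequently $k(v)E$ and $Ek(w)$ are Diophantine.
\end{lemma}

\begin{proof}
Lemma \ref{pack} shows that
\begin{equation}\label{mu}
\mu(Z)-Z\in\ran\Delta\quad\text{for all }Z\in E(v)k(w),
\end{equation}
which gives one direction. Suppose $z-\tilde z=\Delta(U)$, where we may take $U\in G$. Write $\partial_vz=\sum p_i\otimes q_i$ with $p_i,q_i\in E(v)$. By \eqref{key}, $\sum q_i\xi p_i=U\xi$. Choose a left $k(v)$-linear projection $\varepsilon:G\to k(v)$. The map $q\xi p\mapsto q\,\theta(\varepsilon(p))$ is well defined on $B_\theta$, and it gives
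$$U=\sum q_i\,\theta(\varepsilon(p_i))\in E(v)k(w).$$
Hence $\tilde z=z-\Delta(U)$ lies in $E(v)k(w)$, and $\mu(\tilde z)=z$.

Write $\tilde z=\sum u_if_i(w)$ with $u_i\in E(v)$ and the $f_i$ linearly independent over $k$. Then $0=\partial_v\tilde z=\sum(\partial_vu_i)f_i(w)$. By \eqref{disjoint}, each $\partial_vu_i$ vanishes, and by \eqref{kernel}, $u_i\in E$. The last assertion follows from Lemma \ref{dio}(1), by projecting the set of pairs $(z,\tilde z)$ to each coordinate.
\end{proof}

\begin{lemma}\label{poly}
If $k$ has characteristic zero, then $k[v]E$ is Diophantine.
\end{lemma}

\begin{proof}
Let $\tau$ be the automorphism of $E(v,w)$ which fixes $E$ and sends $v,w$ to $v+1,w-1$. We claim that $z\in k(v)E$ lies in $k[v]E$ if and only if there is a $Z$ with
\begin{equation}\label{Z}
Z\in E(v)k(w),\qquad\tau(Z)=Z,\qquad Z-z\in\ran\Delta.
\end{equation}
These conditions are Diophantine by Lemma \ref{dio} and Lemma \ref{oneside}, the latter applied to both $E$ and $E(v)$.

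Suppose $z=\sum v^iu_i$ with $u_i\in E$. Let $\lambda$ be left multiplication by $v$ and $\rho$ right multiplication by $w$. Then $\tau$ commutes with $\lambda+\rho$, and $\Delta=\lambda-\rho$. So $Z=\sum2^{-i}(\lambda+\rho)^iu_i$ satisfies \eqref{Z}.

Conversely, assume \eqref{Z}. By \eqref{mu}, the element $z-\mu(Z)$ of $E(v)$ lies in $\ran\Delta$. Lemma \ref{oneside} with $\tilde z=0$ gives $z=\mu(Z)$. The polynomials $f\in k[w]$ with $Zf\in E(v)k[w]$ form a nonzero ideal which is invariant under $w\mapsto w-1$. In characteristic zero it must be the unit ideal. Hence
$$Z=\sum_{i=0}^Nq_iw^i,\qquad z=\sum_{i=0}^Nv^iq_i,\qquad q_i\in E(v).$$
Comparing coefficients in $\tau(Z)=Z$ shows that $\tau(q_i)-q_i$ is an integer combination of the $\tau(q_j)$ with $j>i$. By downward induction, each $q_i$ is killed by a power of $\tau-1$. The elements with this property form a ring containing $v$, so $z$ has it too.

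Write $z=\sum f_j(v)u_j$ with the $u_j\in E$ linearly independent over $k$. By \eqref{disjoint}, each $f_j$ is killed by a power of the difference operator $f\mapsto f(v+1)-f(v)$. If a rational function has a finite pole, then so does its difference, as one sees from an extreme pole in a coset of $\Z$. So each $f_j$ is a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DPRM}]
The word problem in $F$ is decidable \cite{Cohn73, CR}. So a Diophantine subset of $E^n$ can be listed by searching through expressions for its elements and for the remaining unknowns.

For the converse, take $S=\{x_1,\ldots,x_d\}$ and $v\in\mathcal{A}\setminus S$. By Lemmas \ref{dio} and \ref{poly}, the sets
$$\mathcal{P}=\Q[v]E,\qquad\mathcal{P}^-=\Q[v^{-1}]E,\qquad\Q[v]=\mathcal{P}\cap\Q(v)$$
are Diophantine, the second being the image of the first under the substitution $v\mapsto v^{-1}$. For $z\in E(v)$ and $t=v^N$ with $N\geq1$, let $z(t)$ be the image of $z$ under the substitution which fixes $E$ and sends $v$ to $t$. By Lemma \ref{dio}(2), one system expresses $z'=z(t)$ for all such $t$.

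Consider an expression with value $r_0\in E$. When its subexpressions are applied to a vector and given new names, the relations among them become linear. This resembles the form of the device used in the convex case of \cite{Pas}, and in algebra it is the linear representation of \cite{CR}. Explicitly, from the expression one computes $N$ and rational matrices $A_0,\ldots,A_d$, indexed by $0,\ldots,N-1$, such that, with $x_0=1$, the system
\begin{equation}\label{linear}
\sum_{j=0}^d\sum_{i=0}^{N-1}(A_j)_{il}\,u_ix_j=\delta_{l0},\qquad 0\leq l<N,
\end{equation}
has a unique solution in $E^N$, and this solution has $u_0=r_0$. Put
$$a_j=\sum_{i,l}(A_j)_{il}\,v^{l+N(N-i)},\qquad t=v^N,\qquad s=v^{N^2},$$
and call $(t,s,a_0,\ldots,a_d)\in\Q[v]^{d+3}$ the \dfn{code} of the expression.

Let $z=\sum_{m\geq0}v^mu_m$ be any element of $\mathcal{P}$. Then
$$s^{-1}\sum_{j=0}^da_j\,z(t)\,x_j=\sum_{j,i,l,m}(A_j)_{il}\,v^{l+N(m-i)}u_mx_j.$$
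The exponent $l+N(m-i)$ lies between $0$ and $N-1$ exactly when $m=i$. So for $0\leq l<N$ the coefficient of $v^l$, which is well defined by \eqref{disjoint}, is the left side of \eqref{linear}. It follows that an element $r\in E$ equals $r_0$ if and only if there is $z\in\mathcal{P}$ with
\begin{equation}\label{final}
z-r\in v\mathcal{P},\qquad s^{-1}\sum_{j=0}^da_j\,z(t)\,x_j\in1+t\mathcal{P}+v^{-1}\mathcal{P}^-.
\end{equation}
This is a single Diophantine condition on $r$ and the code, and it does not depend on $N$.

Now let $R\subseteq E^n$ be listable. The tuples of codes of the listed expressions form a recursively enumerable subset of $\Q[v]^{n(d+3)}$. By Demeyer's theorem this set is Diophantine over $\Q[v]$, and hence in $F$. Imposing $r\in E$ and \eqref{final} in each coordinate, and projecting away the codes, gives a Diophantine definition of $R$.
\end{proof}

In particular, the free algebra $\Q\langle x_1,\ldots,x_d\rangle$ and every finitely generated skew subfield of $E$ are Diophantine in $F$. So is the set of sums of hermitian squares $\sum s_i^*s_i$ in $E$, where $x_j^*=x_j$. One fixed system of equations recognizes these sums, however many squares and inverses they involve. We do not know whether the spare letter can be avoided, that is, whether every listable subset of $F$ itself is Diophantine.

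\end{document}
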